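\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
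\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Volumes of singularities and their general divisors]{Normalized volumes of klt singularities and their general divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Bertini theorem for the normalized volume of a klt singularity. Suppose that all but at most one of the generators of an ideal define divisors whose multiplicities are at least $d$. Then, for coefficients up to $1-\frac1d$, a general combination of the generators has the same local volume and the same minimizing valuation as the ideal. The bound is optimal for every $d$. The proof goes through the analogous statement for the stability threshold of a log Fano pair and a linear system of Weil divisors with arbitrary base locus. As an application, we obtain a closed formula, in terms of the Newton polyhedron, for the local volumes of a large class of pairs and hypersurface singularities in every dimension.
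\end{abstract}

\maketitle

\section{Introduction}

The moduli space of log Fano pairs $(X,cD)$ changes when the coefficient $c$ crosses a wall. For cubic surfaces with an anticanonical divisor, Gallardo and Martinez-Garcia \cite{GMG} computed all the GIT walls and recovered each of them from the weights of a singularity. Their quotients were later identified with K-moduli spaces \cite{MPZ}. For an arbitrary klt singularity, the role of the weights is played by the valuation that minimizes Li's normalized volume \cite{Li18}. This valuation exists, is unique, and degenerates the singularity to a K-semistable cone \cite{Blu18,LX18,Xu20,XZ21,XZ25}. However, it is seldom computable without a large group of symmetries.

In this article we determine how the minimizing valuation depends on a general divisor. There are two reasons to ask. Firstly, imposing a singularity on $D$ usually confines it to a linear system, and one wants to locate the wall where its general member becomes unstable. Secondly, the base ideal of such a system often has symmetries, a torus action for instance, which its general member lacks. For log canonical thresholds, Bertini's theorem allows us to replace a general member by the base ideal whenever $c<1$. For K-stability this is false. Sz\'ekelyhidi \cite{Sze13} showed that no pair $(\mathbb F_1,cD)$ with $D\in|-K_{\mathbb F_1}|$ smooth is K-semistable for $c<\frac15$, although the linear system predicts semistability from $c=\frac17$ onwards. This disproved a conjecture of Donaldson \cite{Don12}. The difficulty is that the destabilizing valuation can move with $D$. We show that the following condition prevents this.

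\begin{definition}\label{def:thick}
Let $\Delta$ be an effective $\QQ$-divisor on a normal variety and let $0<c<1$. An effective Weil divisor $M$ is \emph{$c$-thick} if every prime component of $M$ has coefficient at least $1$ in $\Delta+(1-c)M$.
\end{definition}

For example, if all multiplicities of $M$ are at least $d$, then $M$ is $c$-thick for all $c\leq 1-\frac1d$ and all $\Delta$.

Let $x\in(X,\Delta)$ be a klt singularity of dimension $n$, let $\fa$ be an ideal, and let $0\leq c<\lct_x(X,\Delta;\fa)$. For a valuation $v$ centered at $x$ put
$$\hvol_{\Delta+\fa^c}(v)=\bigl(A_{\Delta}(v)-c\,v(\fa)\bigr)^n\vol(v),$$
where $A_\Delta$ is the log discrepancy. The infimum over $v$ is the \emph{local volume} $\hvol(x,X,\Delta+\fa^c)$. When $\fa$ defines a Cartier divisor $D$, it is the usual local volume of $(X,\Delta+cD)$.

\begin{theorem}\label{theorem:local}
Let $x\in(X,\Delta)$ be a klt singularity of dimension $n\geq2$. Let $h_0,\ldots,h_l$ be non-zero regular functions vanishing at $x$, let $\fa=(h_0,\ldots,h_l)$, and let $c\in(0,1)$ be a rational number smaller than $\lct_x(X,\Delta;\fa)$. Suppose that $\dv(h_1),\ldots,\dv(h_l)$ are $c$-thick, and put
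$$D_t=\dv(h_0+t_1h_1+\cdots+t_lh_l).$$
Then $\hvol_{\Delta+\fa^c}$ has a unique minimizer $v$ up to scaling, and for all $t$ in a dense Zariski open subset of $\CC^l$:
\begin{enumerate}[(i)]
\item $\hvol(x,X,\Delta+cD_t)=\hvol(x,X,\Delta+\fa^c)$;
\item $v$ is the minimizing valuation of $x\in(X,\Delta+cD_t)$.
\end{enumerate}
\end{theorem}

Nothing is assumed about $h_0$ or about the zero locus of $\fa$, and the singularity need not be isolated or carry a group action. In particular, the minimizer does not depend on $t$, and every automorphism of $x\in(X,\Delta)$ that preserves $\fa$ preserves it.

\begin{remark}
The bound $c\leq1-\frac1d$ is optimal for every $d\geq2$, already on $\CC^2$. Take $h_0=y$ and $h_1=x^d$, so that $D_t$ is smooth. The minimizer for $(\CC^2,cD_t)$ is monomial in the coordinates $(x,y+tx^d)$, with weights $(1,\frac1{1-c})$. It is independent of $t$ if and only if $c\leq1-\frac1d$.
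\end{remark}

The closest earlier results are global and concern systems without base points. Following \cite{SW16,BL22}, Liu, Xu and Zhuang proved that a general member of $|-m(K_X+\Delta)|$ stabilizes a K-unstable log Fano pair at the expected coefficient when $m$ is sufficiently divisible \cite[Theorem 1.8]{LXZ22}. Their theorem is an ingredient of our proof. Cyclic covers were treated by Dervan \cite{Der16} when the branch divisor is at least anticanonical, and by Liu and Zhu \cite{LZ22} when it is a K-semistable hypersurface. See \cite{LST} for Brieskorn--Pham singularities and \cite{CDG} for general complete intersections.

\subsection*{Notation, structure of the article and sources of the method}
We work over $\CC$. Boundaries are effective $\QQ$-divisors and $c$ is rational. If $\Gamma$ is a divisor on $X$ and $\cY$ is a birational model of $X\times C$ over a curve $C$, then $\Gamma_\cY$ is the strict transform of $\Gamma\times C$.

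Section \ref{sec:results} states the global theorem and the applications. Section \ref{sec:setup} collects the results we quote, and Section \ref{sec:sing} contains a lemma on surface germs. In Section \ref{sec:two} we show that a destabilizing divisor which moves with $D$ would contradict that lemma. The main theorems are proved in Section \ref{sec:proofs}.

In Section \ref{sec:two} we compare two degenerations through a basis adapted to both, and then extract a divisor of log discrepancy less than one. This technique comes from Blum and Xu's proof of the separatedness of K-moduli \cite{BX19}; see also \cite{AZ22}. Varying a generic parameter is in the spirit of \cite{EKL95}. The use of uniqueness together with field automorphisms follows \cite{Zhu21,LXZ22}.

\section{Log Fano pairs, cyclic covers and Newton polyhedra}\label{sec:results}

Let $X$ be a normal projective variety with a boundary $\Delta$, and let $0<c<1$. Let $M_0,\ldots,M_l$ be linearly equivalent effective Weil divisors, spanning a linear system $\cM$. Assume that $P=-(K_X+\Delta+cM_0)$ is $\QQ$-Cartier and ample. For a divisorial valuation $w$ put
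$$A_{\Delta+c\cM}(w)=\max_iA_{\Delta+cM_i}(w),\qquad
\delta(X,\Delta+c\cM)=\inf_w\frac{A_{\Delta+c\cM}(w)}{S_P(w)},$$
where $S_P$ is the expected vanishing order. We call $(X,\Delta+c\cM)$ \emph{log Fano} if $A_{\Delta+c\cM}(w)>0$ for all $w$. In this case $(X,\Delta+cD)$ is a log Fano pair for general $D\in\cM$, by Bertini's theorem on a log resolution.

\begin{theorem}\label{theorem:global}
Suppose that $(X,\Delta+c\cM)$ is log Fano and that $M_1,\ldots,M_l$ are $c$-thick. Then a general $D\in\cM$ satisfies
$$\min\{1,\delta(X,\Delta+cD)\}=\min\{1,\delta(X,\Delta+c\cM)\}.$$
In particular, $(X,\Delta+cD)$ is K-semistable if and only if $\delta(X,\Delta+c\cM)\geq1$.
\end{theorem}

Thus, within the range of $c$ allowed by the theorem, the walls at which a general member of $\cM$ enters or leaves the K-moduli stack depend only on the class of $\cM$ and on its base conditions.

The coefficient $1-\frac1d$ is exactly the one produced by a cyclic cover of degree $d$. Hence Theorem \ref{theorem:local} also computes volumes of singularities without boundary.

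\begin{corollary}\label{cor:cyclic}
In Theorem \ref{theorem:local}, let $\Delta=0$ and $c=1-\frac1d$ for an integer $d\geq2$. Suppose that $D_t$ is reduced for general $t$, and let $Y_t=\{z^d=h_0+\sum t_ih_i\}\subset X\times\CC$. For general $t$,
$$\hvol((x,0),Y_t)=d\cdot\hvol(x,X,\fa^{1-1/d}).$$
\end{corollary}

Li asked whether minimizers of Newton non-degenerate hypersurface singularities come from weighted blow-ups \cite{Li18}. The next theorem gives such a description, with a formula for the volume, for a class defined by the vertices of the polyhedron alone.

\begin{theorem}\label{theorem:newton}
Let $\Sigma\subset\ZZ_{\geq0}^n\setminus\{0\}$ be finite, $n\geq2$, and let $N=\operatorname{conv}(\Sigma)+\mathbb R_{\geq0}^n$. Suppose that every vertex of $N$, with at most one exception, has all its non-zero coordinates at least $d$. Let $0<c\leq1-\frac1d$, and assume that $(1,\ldots,1)$ lies in the interior of $cN$. Let $f$ be a general polynomial with exponents in $\Sigma$. Then the minimizing valuation of $0\in(\CC^n,c\dv f)$ is monomial, and
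$$\hvol(0,\CC^n,c\dv f)=n^n\max\Bigl\{\prod_{i=1}^n(1-cq_i)\ \Big|\ q\in N,\ cq_i\leq1\text{ for all }i\Bigr\}.$$
Its weights are proportional to $1/(1-cq_i)$, where $q$ attains the maximum. If $c=1-\frac1d$ and $f$ is reduced, the local volume of $\{z^d=f\}$ at the origin is $d$ times this number.
\end{theorem}

Table \ref{tab:volumes} lists some cases with $d=2$. The first three rows recover known values, including those of the singularities at the last two interior walls of \cite{GMG}. In the last row, $g_k$ is a general form of degree $k$ in $x_1,x_2$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
$f$ & $q$ & Volume\\
\hline\hline
$x_1^2+\cdots+x_n^2$ \ ($\boldsymbol A_1$) & $(\frac2n,\ldots,\frac2n)$ & $2(n-1)^n$\\
\hline
$x_1^2x_2+x_2^4$ \ ($\boldsymbol D_5$) & $(\frac53,\frac32)$ & $\frac13$\\
\hline
$x_1^3+x_2^4$ \ ($\boldsymbol E_6$) & $(\frac74,\frac53)$ & $\frac16$\\
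\hline
$g_4+g_2x_3x_4^2+x_3^2x_4^4$ & $(2s,2s,2-2s,4-4s)$ & $\frac{51\sqrt{17}-107}{8}$\\
\hline
\end{tabular}
\medskip
\caption{Local volumes of $\{z^2=f\}$. Here $s=\frac{7+\sqrt{17}}{16}$.}
\label{tab:volumes}
\end{table}

\begin{remark}
These results concern general members and semistability. We do not identify the special members for which the volume drops, and we do not address polystability. Nor do we compute the local volume of the divisor $D_t$ itself.
\end{remark}

\section{K-stability set-up}\label{sec:setup}

Let $(X,\Gamma)$ be a log Fano pair and $P=-(K_X+\Gamma)$. An \emph{$m$-basis type divisor} is a divisor $\frac1{mN_m}\sum_a\dv(s_a)$, where $s_1,\ldots,s_{N_m}$ is a basis of $H^0(X,mP)$. Let $\delta_m$ be the least log canonical threshold of such a divisor. By \cite{BJ20}, the numbers $\delta_m$ converge to $\delta(X,\Gamma)=\inf_wA_\Gamma(w)/S_P(w)$ as $m$ becomes large and divisible, and the pair is K-semistable if and only if $\delta(X,\Gamma)\geq1$.

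\begin{theorem}\label{theorem:known-global}
Write $\delta=\delta(X,\Gamma)$.
\begin{enumerate}[(i)]
\item \cite[Theorems 1.2 and 1.8]{LXZ22} If $\delta<1$, then $\delta$ is rational and is computed by a prime divisor over $X$. Moreover, $(X,\Gamma+\Theta)$ is K-semistable for some effective $\Theta\sim_\QQ(1-\delta)P$.
\item \cite[Theorem 1.1]{BLZ22} If $\delta=1$, a prime divisor computing $\delta$ induces a special test configuration with K-semistable central fiber.
\item \cite{Zhu21} If $\delta<1$ and a torus acts on $(X,\Gamma)$, then $\delta$ is the infimum of $A_\Gamma/S_P$ over invariant divisorial valuations.
\item \cite{BLX22} The function $\min\{1,\delta\}$ is constructible in $\QQ$-Gorenstein families of log Fano pairs over a normal base.
\end{enumerate}
\end{theorem}

Now let $x\in(X=\Spec R,\Gamma)$ be a klt singularity and $v$ a quasi-monomial valuation centered at $x$. Suppose that $R_0=\operatorname{gr}_vR$ is finitely generated. The grading $R_0=\bigoplus_\alpha R_\alpha$ by the value group defines an action of a torus $T$ on $X_0=\Spec R_0$ with a vertex $x_0$. The valuation $v$ induces the valuation $\wt_\xi$ of a vector $\xi$ in the Reeb cone. Taking initial ideals degenerates $\Gamma$ to a divisor $\Gamma_0$. This operation is additive and sends $\dv(h)$ to the divisor of the initial form $\bar h$.

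\begin{theorem}\label{theorem:known-local}
The following hold.
\begin{enumerate}[(i)]
\item \cite{Blu18,LX18,Xu20,XZ21,XZ25} The function $\hvol_\Gamma$ has a minimizer, unique up to scaling. A valuation $v$ is a minimizer if and only if it is quasi-monomial, $R_0$ is finitely generated, $(X_0,\Gamma_0)$ is klt, and $\wt_\xi$ minimizes $\hvol_{\Gamma_0}$.
\item \cite{BL21,Xu20} The local volume is lower semicontinuous and constructible in $\QQ$-Gorenstein families of klt singularities over a smooth base.
\item \cite[Theorem 1.3]{XZ21} A crepant finite Galois cover of klt singularities multiplies the local volume by its degree.
\end{enumerate}
\end{theorem}

We pass between the two settings through quotients. Let $\Lambda$ be a $T$-invariant boundary with $(X_0,\Lambda)$ klt. A rational Reeb vector $\xi'$, rescaled to be primitive, defines a grading of $R_0$. Let $X_{\xi'}$ be the corresponding $\operatorname{Proj}R_0$. Each $\xi'$-invariant prime divisor $Q\subset X_0$ lies over a prime divisor $Q'\subset X_{\xi'}$, and $\ord_Q$ restricts to $e_Q\ord_{Q'}$ for some integer $e_Q\geq1$. Define a boundary $\Lambda_{\xi'}$ by
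\begin{equation}\label{eq:quotient}
A_{\Lambda_{\xi'}}(Q')=A_\Lambda(Q)/e_Q.
\end{equation}
The pair $(X_{\xi'},\Lambda_{\xi'})$ is the Koll\'ar component of $\wt_{\xi'}$. It is log Fano, and it is K-semistable if and only if $\wt_{\xi'}$ minimizes $\hvol_\Lambda$ \cite{LX20}. Put
$$\delta(\Lambda;\xi')=\min\{1,\delta(X_{\xi'},\Lambda_{\xi'})\}.$$
Statements like the next lemma are familiar in the theory of Fano cones. We include a proof of the form we need.

\begin{lemma}\label{lemma:cone}
Let $\xi_j$ be rational Reeb vectors converging to $\xi$. Then $\wt_\xi$ minimizes $\hvol_\Lambda$ if and only if $\delta(\Lambda;\xi_j)\to1$.
\end{lemma}

\begin{proof}
Put $\delta_j=\delta(\Lambda;\xi_j)$. Theorem \ref{theorem:known-global}(i) gives an effective divisor, $\QQ$-linearly equivalent to $1-\delta_j$ times the anti-log-canonical class, which makes the quotient by $\xi_j$ K-semistable. Let $\widetilde\Theta$ be the cone over it. Then
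$$\hvol(x_0,X_0,\Lambda)\geq\hvol(x_0,X_0,\Lambda+\widetilde\Theta)=\delta_j^n\,\hvol_\Lambda(\wt_{\xi_j}).$$
If $\delta_j\to1$, the right-hand side tends to $\hvol_\Lambda(\wt_\xi)$, so $\wt_\xi$ is a minimizer.

Conversely, suppose that $\wt_\xi$ is a minimizer. Let $u$ be a $T$-invariant valuation centered at $x_0$ with finite log discrepancy. Write $u(R_\alpha)$ for the sum of the values of $u$ on a basis of $R_\alpha$ compatible with $u$, and put
$$S(\xi;u)=A_\Lambda(\wt_\xi)\lim_{m\to\infty}
\frac{\sum_{\langle\alpha,\xi\rangle<m}u(R_\alpha)}{\sum_{\langle\alpha,\xi\rangle<m}\langle\alpha,\xi\rangle\dim R_\alpha}.$$
By \cite[\S3]{XZ21}, both sums are asymptotic to constant multiples of $m^{n+1}$, and $A_\Lambda(u)\geq S(\xi;u)$. The ratios $\langle\alpha,\xi_j\rangle/\langle\alpha,\xi\rangle$ tend to $1$ uniformly over the non-zero weights $\alpha$, and all summands are non-negative. Comparing the ranges of summation, we find numbers $\theta_j\to1$, independent of $u$, with $S(\xi;u)\geq\theta_jS(\xi_j;u)$.

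Let $w$ be a $T$-invariant divisorial valuation on $X_{\xi_j}$, with log discrepancy $A(w)$ and expected vanishing order $S(w)$ on the quotient pair. For $b>0$, let $u_b$ be the graded valuation which takes the value $w(s)+bk$ on a function $s$ of $\xi_j$-degree $k$. Then
$$A_\Lambda(u_b)=A(w)+bA_\Lambda(\wt_{\xi_j}),\qquad S(\xi_j;u_b)=S(w)+bA_\Lambda(\wt_{\xi_j}).$$
Letting $b\to0$ gives $A(w)\geq\theta_jS(w)$. By Theorem \ref{theorem:known-global}(iii), $\delta_j\geq\min\{1,\theta_j\}$.
\end{proof}

\section{Preliminaries on surface singularities}\label{sec:sing}

Let $(\cY,E)$ be a plt pair with $E$ prime, and let $\zeta\in E$ be a point of codimension two in $\cY$. In this section all divisors are taken on the surface germ $\Spec\oo_{\cY,\zeta}$. There is an integer $r\geq1$ such that $rW$ is principal for every Weil divisor $W$, and such that the different on $E$ has coefficient $1-\frac1r$ at $\zeta$ (see \cite[Chapter 16]{Kol92} or \cite[3.35--3.36]{Kol13}).

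For distinct prime divisors with $rW=\dv(g)$ and $rW'=\dv(g')$, put
$$W\cdot W'=\frac1{r^2}\operatorname{length}\oo_{\cY,\zeta}/(g,g')=\frac1r\operatorname{length}\oo_{W',\zeta}/(g).$$
This pairing is symmetric, and $W\cdot W'\geq\frac1r$. We extend it linearly. By adjunction, if $\Xi$ is effective and $(\cY,E+\Xi)$ is log canonical at $\zeta$, then
\begin{equation}\label{eq:adjunction}
\Xi\cdot E\leq\frac1r.
\end{equation}

\begin{lemma}\label{lemma:surface}
Let $E'\neq E$ be a prime divisor through $\zeta$ and let $0<c<1$. Let $D,M$ be effective Weil divisors and $\Delta$ an effective $\QQ$-divisor, none of them containing $E$ or $E'$. Suppose that
\begin{enumerate}[(i)]
\item every component of $M$ lies in $\Supp\Delta$ and has coefficient greater than $1$ in $\Delta+(1-c)M$;
\item $D+E-M$ is the divisor of a rational function whose restriction to $E'$ is a non-zero constant.
\end{enumerate}
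Then $(\cY,E+(1-c)E'+cD+\Delta)$ is not log canonical at $\zeta$.
\end{lemma}

\begin{proof}
By (ii), $M\cdot E'=D\cdot E'+E\cdot E'>0$. Hence some component $Q$ of $M$ passes through $\zeta$. Let $\mu$ be its multiplicity in $M$ and $\gamma>0$ its coefficient in $\Delta$. If the pair is log canonical, \eqref{eq:adjunction} gives
\begin{equation}\label{eq:surface}
(1-c)\,E'\cdot E+c\,D\cdot E+\frac\gamma r\leq\frac1r.
\end{equation}
If $D$ passed through $\zeta$, the left-hand side would be at least $(1+\gamma)/r$. So it does not, and therefore $E\cdot E'=M\cdot E'\geq\mu/r$. Now \eqref{eq:surface} gives $(1-c)\mu+\gamma\leq1$, contrary to (i).
\end{proof}

\section{Two degenerations of a general pair}\label{sec:two}

Let $(X,\Delta+c\cM)$ be log Fano, as in Section \ref{sec:results}. Write $M_i=M_0+\dv(g_i)$ with $g_0=1$. Fix a countable algebraically closed field $k_0\subset\CC$ over which $X$, $K_X$, $\Delta$, the $M_i$ and the $g_i$ are defined. Let $t_1,\ldots,t_l\in\CC$ be algebraically independent over $k_0$, and put
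$$f=1+\sum_{i=1}^lt_ig_i,\qquad D=M_0+\dv(f).$$
Then $(X,\Delta+cD)$ is a log Fano pair. This section proves the following.

\begin{proposition}\label{prop:key}
Suppose that, for each $i\geq1$, every component of $M_i$ lies in $\Supp\Delta$ and has coefficient greater than $1$ in $\Delta+(1-c)M_i$. If a prime divisor $G$ over $X$ computes $\delta=\delta(X,\Delta+cD)$ and $\delta<1$, then
$$A_{\Delta+cD}(G)=A_{\Delta+c\cM}(G).$$
\end{proposition}

For the rest of the section we assume the hypotheses and suppose that the conclusion fails. This means that $\ord_G(f)>\min_{i\geq0}\ord_G(g_i)$. The minimum is then attained at least twice, hence at some index $i\geq1$, which we fix. Put
$$M=M_i,\qquad\psi=f/g_i,\qquad w=2\ord_G,\qquad\lambda=w(\psi)\geq2.$$
Notice that $\dv(\psi)=D-M$.

We first move $G$ with the parameter $t_i$. Realize $G$ as a smooth divisor on a resolution $Y\to X$. Both are defined over a finitely generated extension $k_1\subset\CC$ of $k_0(t_1,\ldots,t_l)$, over which $G$ is geometrically integral. Complete $t_1,\ldots,t_l$ to a transcendence basis of $k_1/k_0$. By Hensel's lemma there are an \'etale neighborhood $0\in C$ of the origin of the $\pi$-line and a homomorphism of $k_0$-algebras
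$$\sigma\colon k_1\longrightarrow\oo\coloneqq\oo_{C,0}$$
which reduces modulo $\pi$ to the inclusion $k_1\subset\CC$, sends $t_i$ to $t_i+\pi^{\lambda-1}$, and fixes the rest of the transcendence basis. We shrink $C$ freely, and assume that $\pi$ vanishes only at $0$.

Base change along $\sigma$ gives a birational model $Y_\sigma\to X\times\Spec\oo$ and a divisor $G_\sigma\subset Y_\sigma$. Both are smooth over $\oo$, with special fibers $Y$ and $G$. Let $v'$ be the monomial valuation at the generic point of $G\subset Y_\sigma$ with weight $1$ along $Y$ and weight $2$ along $G_\sigma$. Define $v$ in the same way, using the constant map $k_1\subset\CC\subset\oo$ in place of $\sigma$. Then $v$ and $v'$ are $\ZZ$-valued divisorial valuations with the same center on $X\times C$, and
\begin{equation}\label{eq:values}
v(\pi)=v'(\pi)=1,\qquad v(g)=v'(\sigma g)=w(g)\quad\text{for }g\in k_1(X).
\end{equation}
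Let $\phi=\psi/\pi^{\lambda-1}$. Since $\sigma\psi=\psi+\pi^{\lambda-1}$, we obtain
\begin{equation}\label{eq:phi}
v(\phi)=1,\qquad v'(\phi+1)=1,\qquad v'(\phi)=0.
\end{equation}
In particular $v\neq v'$.

By Theorem \ref{theorem:known-global}(i), there is an effective $\Theta\sim_\QQ(1-\delta)P$ such that $(X,\Gamma)$ is K-semistable, where $\Gamma=\Delta+cD+\Theta$. Put $P'=\delta P\sim_\QQ-(K_X+\Gamma)$. Since $A_\Gamma(w)=S_{P'}(w)-w(\Theta)$, semistability forces $w(\Theta)=0$. Thus $G$ computes $\delta(X,\Gamma)=1$.

Let $\cX\to C$ be the pull-back of the special test configuration of $(X,\Gamma)$ induced by $w$. This is the test configuration of Theorem \ref{theorem:known-global}(ii) after a base change of degree two. Its central fiber $E$ satisfies $\ord_E=v$, the pair $(\cX,E+\Gamma_\cX)$ is plt, and the log Fano pair $(E,\Gamma_E)$ given by adjunction is K-semistable.

\begin{lemma}\label{lemma:discrepancy}
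For all large and divisible $m$ there is, after shrinking $C$, an effective $\QQ$-divisor $\cB\sim_\QQ-(K_\cX+\Gamma_\cX)$ whose restriction to $E$ is of $m$-basis type, and such that
$$A_{\cX,E+\Gamma_\cX+\cB}(v')=c.$$
\end{lemma}

\begin{proof}
Let $V=H^0(X,mP')\otimes\CC(C)$. We evaluate $v$ and $v'$ on $V$ using local generators of $\oo_X(mP')$ on $X\times C$. A basis $(s_a)$ is \emph{orthogonal} for $v$ if $v(\sum b_as_a)=\min(\ord_0b_a+v(s_a))$ for all $b_a\in\CC(C)$, and similarly for $v'$.

Take a basis $(e_a)$ of $H^0(X_{k_1},mP')$ compatible with the filtration by $\ord_G$. The leading coefficients along $G$ of those $e_a$ which have a given order are linearly independent over $k_1$, and hence over $\CC$. Therefore $(e_a)$ is orthogonal for $v$ and $(\sigma e_a)$ is orthogonal for $v'$. Moreover $v(e_a)=v'(\sigma e_a)$, and the transition matrix between the two bases is the identity modulo $\pi$. It follows that $v$ and $v'$ induce the same norm on $\det V$.

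By the elementary divisor theorem there is a basis $(s_a)$ orthogonal for both $v$ and $v'$. By the previous paragraph,
\begin{equation}\label{eq:det}
\sum_av(s_a)=\sum_av'(s_a).
\end{equation}
The sections of $-m(K_\cX+\Gamma_\cX)$ over $\oo$ form a lattice $\{v\geq\text{const}\}$ in $V$. After multiplying by powers of $\pi$, the $s_a$ are a basis of this lattice. By Serre vanishing they restrict to a basis of $H^0(E,-m(K_E+\Gamma_E))$. Let $\cB$ be $\frac1{mN_m}$ times the sum of their divisors on $\cX$. Let $B$ be the corresponding $\QQ$-divisor on $X\times C$, including its vertical part.

Write $A_\bullet$ for the log discrepancy with respect to $(X\times C,X\times\{0\}+\bullet)$, pulling back divisors from $X$ where necessary. Since $\Delta+cM$ is defined over $k_0$, the construction of $v$ and $v'$ shows that $A_{\Delta+cM}(v)$ and $A_{\Delta+cM}(v')$ both equal the log discrepancy of $w$ on $(X,\Delta+cM)$. We have $D-M=\dv(\psi)$, and \eqref{eq:phi} gives $v(\psi)=\lambda$ and $v'(\psi)=\lambda-1$. Hence
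$$A_{\Delta+cD}(v')=A_{\Delta+cD}(v)+c.$$
The common center of $v$ and $v'$ is not contained in $\Supp\Theta\times C$, and $v(B)=v'(B)$ by \eqref{eq:det}. Therefore $A_{\Gamma+B}(v')=A_{\Gamma+B}(v)+c$.

The sub-pairs $(X\times C,X\times\{0\}+\Gamma+B)$ and $(\cX,E+\Gamma_\cX+\cB)$ agree over $C\setminus\{0\}$, and both have relatively $\QQ$-trivial log canonical class. On a common resolution, their crepant boundaries therefore differ by a multiple of the fiber. As $v(\pi)=v'(\pi)$, the difference between the log discrepancies of $v'$ and $v$ is also $c$ on the second pair. On that pair $v=\ord_E$ has log discrepancy $0$.
\end{proof}

\begin{lemma}\label{lemma:extraction}
There is a projective birational morphism $\cY\to\cX$, with $\cY$ $\QQ$-factorial, whose only exceptional divisor $E'$ satisfies $\ord_{E'}=v'$. Along the fiber over $0$, the pair $(\cY,E)$ is plt and the pair $(\cY,E+(1-c)E'+\Gamma_\cY)$ is log canonical.
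\end{lemma}

\begin{proof}
The center of $v'$ on $\cX$ lies in $E$ and $v'\neq\ord_E$, so $v'$ is exceptional over $\cX$. Put $a=A_{\cX,E+\Gamma_\cX}(v')$. By Lemma \ref{lemma:discrepancy}, $v'(\cB)=a-c$ for every $m$.

Let $\theta\in(0,1)$ be rational. Since $(E,\Gamma_E)$ is K-semistable, the pair $(E,\Gamma_E+\theta\cB|_E)$ is klt for $m$ large and divisible. By inversion of adjunction, $(\cX,E+\Gamma_\cX+\theta\cB)$ is plt near $E$. The log discrepancy of $v'$ for this pair is
$$c_\theta=c+(1-\theta)(a-c).$$
For the klt pair $(\cX,\theta E+\Gamma_\cX+\theta\cB)$ it is $c_\theta+1-\theta$, which is less than $1$ when $\theta$ is close to $1$. So $\cY$ exists by \cite[Corollary 1.4.3]{BCHM}.

Now fix $\cY$. For every $\theta$ close to $1$, and a corresponding $\cB$, the crepant pull-back $(\cY,E+(1-c_\theta)E'+\Gamma_\cY+\theta\cB_\cY)$ is plt along the fiber. Here $\cB_\cY$ is the strict transform. We discard the effective divisor $\theta\cB_\cY$ and let $\theta\to1$.
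\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
The fiber of $\cY$ over $0$ is $E+E'$, and it is connected. As $\cY$ is $\QQ$-factorial, $E\cap E'$ contains a point $\zeta$ of codimension two in $\cY$. By \eqref{eq:phi},
$$\dv_\cY(\phi)=D_\cY+E-M_\cY,\qquad\phi|_{E'}=-1.$$
By Lemma \ref{lemma:surface}, $(\cY,E+(1-c)E'+cD_\cY+\Delta_\cY)$ is not log canonical at $\zeta$. Since $\Gamma\geq\Delta+cD$, this contradicts Lemma \ref{lemma:extraction}.
\end{proof}

\section{Proof of main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{theorem:global}]
Choose an effective $H\sim_\QQ P$ whose support contains all the $M_i$. Take $k_0$ and $D$ as in Section \ref{sec:two}, with $H$ also defined over $k_0$. Such divisors $D$ are Zariski dense in $\cM$, so by Theorem \ref{theorem:known-global}(iv) it suffices to prove the equality for them. Since $A_{\Delta+cD}\leq A_{\Delta+c\cM}$, we only have to exclude
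\begin{equation}\label{eq:strict}
\delta(X,\Delta+cD)<\min\{1,\delta(X,\Delta+c\cM)\}.
\end{equation}
As $(X,\Delta+cD)$ is klt, there is a constant $b$ such that
$$w(H)\leq b\,A_{\Delta+cD}(w)\leq b\,A_{\Delta+c\cM}(w)$$
for all $w$. Replacing $\Delta$ by $\Delta+\varepsilon H$ thus multiplies both log discrepancies by factors in $[1-b\varepsilon,1]$, and it multiplies $S_P$ by $1-\varepsilon$. Hence \eqref{eq:strict} persists for small rational $\varepsilon>0$. After this replacement, thickness gives the hypothesis of Proposition \ref{prop:key}.

By Theorem \ref{theorem:known-global}(i), some prime divisor $G$ computes $\delta(X,\Delta+cD)$. Proposition \ref{prop:key} now gives
$$\delta(X,\Delta+cD)=\frac{A_{\Delta+c\cM}(G)}{S_P(G)}\geq\delta(X,\Delta+c\cM),$$
which contradicts \eqref{eq:strict}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:local}]
We may assume that $X=\Spec R$. Put $f_t=h_0+\sum t_ih_i$. By Bertini's theorem on a log resolution of $\fa$, the pair $(X,\Delta+cD_t)$ is klt at $x$ for general $t$.

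\emph{Step 1: the minimizer of the ideal.} Let $k_0\subset\CC$ be a countable algebraically closed field of definition for $x$, $X$, $\Delta$ and the $h_i$. Choose numbers $a_{ji}$, $0\leq i,j\leq l$, algebraically independent over $k_0$, and put
$$F_j=\sum_ia_{ji}h_i,\qquad\Omega=\frac c{l+1}\sum_{j=0}^l\dv(F_j).$$
The pair $(X,\Delta+\Omega)$ is klt at $x$. Let $v$ be its minimizer, normalized by $A_{\Delta+\Omega}(v)=1$. Every permutation of the $F_j$ is induced by an automorphism of $\CC$ over $k_0$. The resulting automorphism of the scheme $X$ preserves $x$ and $\Delta+\Omega$, so it fixes $v$ by uniqueness. Hence the numbers $v(F_j)$ are all equal. Since the $F_j$ generate $\fa$, they equal $v(\fa)$.

We have $\hvol_{\Delta+\Omega}(u)\leq\hvol_{\Delta+\fa^c}(u)$ for every valuation $u$, with equality for $u=v$. Thus $v$ minimizes $\hvol_{\Delta+\fa^c}$. Any other minimizer also minimizes $\hvol_{\Delta+\Omega}$, and so is proportional to $v$.

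\emph{Step 2: degeneration to a cone.} Let $(X_0,\Delta_0+\Omega_0)$, $T$ and $\xi$ be given by $v$ as in Theorem \ref{theorem:known-local}(i). Put $I=\{i\mid v(h_i)=v(\fa)\}$, and let $W\subset R_0$ be the span of the initial forms $\bar h_i$ with $i\in I$. It lies in a single weight space of $T$. Each $\bar F_j$ belongs to $W$, and $\bar f_t$ is a general element of $W$, up to a scalar, when $t$ is general. For such $t$ put
$$\Lambda_t=\Delta_0+c\dv(\bar f_t),$$
which is the degeneration of $\Delta+cD_t$. As $(X_0,\Delta_0+\Omega_0)$ is klt, so is $(X_0,\Delta_0+(WR_0)^c)$, and hence so is $(X_0,\Lambda_t)$.

Let $i\in I\setminus\{0\}$. Every component of $\dv(\bar h_i)$ occurs in the degeneration of a component of $\dv(h_i)$. Since degeneration is additive and preserves effectivity, $\dv(\bar h_i)$ is $c$-thick with respect to $\Delta_0$.

\emph{Step 3: the quotients.} Let $\Phi$ be the fixed divisor of $W$ and let $\xi'$ be a rational Reeb vector. For every $\xi'$-invariant prime divisor $Q$, the multiplicity of $Q$ in $\dv(\bar h_i)-\Phi$ equals $\ord_Q(\bar h_i/\bar h_k)$ for some $k\in I$. The function $\bar h_i/\bar h_k$ comes from $X_{\xi'}$, so this multiplicity is divisible by $e_Q$. Therefore $\dv(\bar h_i)-\Phi$ is the pull-back of a Weil divisor $M_i$ on $X_{\xi'}$. The $M_i$, $i\in I$, are linearly equivalent and span a linear system $\cM$. Define $\Delta'$ from $\Delta_0+c\Phi$ by \eqref{eq:quotient}.

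We claim that $M_i$ is $c$-thick with respect to $\Delta'$ for $i\in I\setminus\{0\}$. By \eqref{eq:quotient}, it is enough to show that every component $Q$ of $\dv(\bar h_i)-\Phi$ satisfies
$$A_{\Delta_0+c\Phi}(Q)\leq(1-c)\ord_Q(\dv(\bar h_i)-\Phi).$$
If $Q$ is not a component of $\Phi$, this is Step 2. Otherwise the left-hand side is at most $1-c$, and the right-hand side is at least $1-c$.

The quotient of $(X_0,\Lambda_t)$ is $(X_{\xi'},\Delta'+cD')$ with $D'\in\cM$ general. The quotient of $(X_0,\Delta_0+\Omega_0)$ has boundary $\Delta'+\frac c{l+1}\sum_jD'_j$ with $D'_j\in\cM$, so its log discrepancy function is at most $A_{\Delta'+c\cM}$. Theorem \ref{theorem:global} gives, for general $t$,
\begin{equation}\label{eq:compare}
\delta(\Lambda_t;\xi')=\min\{1,\delta(X_{\xi'},\Delta'+c\cM)\}\geq\delta(\Delta_0+\Omega_0;\xi').
\end{equation}

\emph{Step 4: conclusion.} Choose rational Reeb vectors $\xi_j\to\xi$. By Lemma \ref{lemma:cone}, $\delta(\Delta_0+\Omega_0;\xi_j)\to1$. For very general $t$, \eqref{eq:compare} holds for all the $\xi_j$. The other implication of Lemma \ref{lemma:cone} then shows that $\wt_\xi$ minimizes $\hvol_{\Lambda_t}$. By Theorem \ref{theorem:known-local}(i), $v$ is the minimizer of $x\in(X,\Delta+cD_t)$. As $v(f_t)=v(\fa)$, statement (i) holds for very general $t$.

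By Theorem \ref{theorem:known-local}(ii), statement (i) holds on a dense Zariski open set. We may shrink this set so that $v(f_t)=v(\fa)$ on it. Then $v$ attains the local volume of $(X,\Delta+cD_t)$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cyclic}]
Since $D_t$ is reduced, $Y_t$ is normal. The map $Y_t\to(X,(1-\frac1d)D_t)$ is a crepant Galois cover of degree $d$, with a single point over $x$. Apply Theorems \ref{theorem:local} and \ref{theorem:known-local}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:newton}]
Let $h_0,\ldots,h_l$ be the monomials given by the vertices of $N$, with the exceptional vertex, if there is one, listed first. Let $\fa$ be the ideal they generate. By Howald's formula \cite{How01}, $c<\lct_0(\fa)$, so Theorem \ref{theorem:local} applies.

Every monomial with exponent in $\Sigma$ lies in the integral closure of $\fa$. Therefore $\hvol(0,\CC^n,c\dv f)\leq\hvol(0,\CC^n,\fa^c)$ whenever the first pair is klt. By Theorem \ref{theorem:local}, equality holds for a general combination of the $h_i$. By Theorem \ref{theorem:known-local}(ii), it holds for general $f$ with exponents in $\Sigma$.

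The minimizer of $\hvol_{\fa^c}$ is unique up to scaling. It is therefore invariant under the diagonal torus, and so is monomial, with weights $w\in\mathbb R_{>0}^n$. It takes the same value on $f$ and on $\fa$, so it is also the minimizer for $c\dv f$. Its normalized volume is $A(w)^n/\prod w_i$, where
$$A(w)=\sum_iw_i-c\min_{q\in N}\langle q,w\rangle.$$
The function $A$ is convex and piecewise linear. The first order condition at the minimum gives a point $q$, in the face of $N$ on which $w$ is minimal, such that $1-cq_i=A(w)/(nw_i)$ for all $i$. Thus the local volume is $n^n\prod(1-cq_i)$. For any $q'\in N$ with all $cq'_i\leq1$, the inequality of arithmetic and geometric means gives
$$A(w)^n\geq\Bigl(\sum_iw_i(1-cq'_i)\Bigr)^n\geq n^n\prod_iw_i\prod_i(1-cq'_i).$$
Hence $q$ attains the maximum. It is the only point that does so, because the logarithm of the product is strictly concave. The last assertion follows as in Corollary \ref{cor:cyclic}.
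\end{proof}

\end{document}
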